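\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{titlepage}

\begin{center}
{\Large \bf Minimal quark-lepton symmetric models\\[2mm]
with interlacing fermion masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.5 cm

\centerline{Abstract}

\noindent
We construct quark-lepton symmetric models with the smallest possible Higgs
sector, one electroweak doublet and one pair of triplets. They accommodate
all quark and lepton masses and mixing angles, and the proton is stable. The
charged leptons mix with a single vector-like fermion. At tree level this
forces the ordering
$m_e \le m_u \le m_\mu \le m_c \le m_\tau \le m_t$
for arbitrary intergenerational mixing, and places no other restriction on
these six masses. The observed masses obey all five inequalities and fix the
couplings of the vector-like fermion up to an overall scale. We derive from
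this a mass sum rule for two new charged fermions and a definite pattern of
lepton flavour violation.

\end{titlepage}

A symmetry between quarks and leptons ought to say something about their
masses. Usually it says too much, and the fields that are added to the
Standard Model (SM) to correct a false relation then leave no relation at
all.

Leptonic colour SU(3)$_\ell$ with discrete quark-lepton symmetry \cite{fl}
is a case in point. With one Higgs doublet, the charged leptons are
degenerate at tree level with the charge $2/3$ quarks. The usual remedy is a
second doublet, which makes the masses independent \cite{lv}, while a pair of
antisextets can be used to make the neutrinos light \cite{flv,cfv}. Volkas
found that breaking leptonic colour completely makes each charged lepton
lighter than its partner quark, as long as the generations mix weakly
\cite{v,sv}. The simplest realistic Higgs sectors known to us are those of
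Foot and Volkas \cite{fv}, who replaced the antisextets by singlet fermions.
Their first model has one doublet and two pairs of triplets, and keeps the
conditional inequality. Their second has two doublets and one pair of
triplets, and has no mass relation. It was later noticed that the singlets
induce proton decay \cite{dlv,fv2}. This can be avoided by giving up the
discrete symmetry \cite{fv2}, and an extra dimension has also been used to
suppress proton decay in quark-lepton symmetric models \cite{cmm}.

In this paper we present two four-dimensional models with exact discrete
symmetry which improve on this situation in three ways. The Higgs sector is
reduced to its minimum. The three conditional inequalities are replaced by
five unconditional ones. The proton is stable. The price is a few colourless
fermions and one $Z_2$ symmetry. We first explain the mechanism behind the
inequalities, which does not depend on the details of either model.

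Suppose that three Dirac fermions $e_j$, with masses $0<a_1<a_2<a_3$, are
joined by a fourth fermion $\psi$, and that $\psi_R$ has no mass term with
the $e_{jL}$. Then
\begin{equation}
-{\cal L} = \left(\overline{\psi}_L\ \ \overline{e}_{1L}\ \
\overline{e}_{2L}\ \ \overline{e}_{3L}\right) {\cal M}
\begin{pmatrix}\psi_R\\ e_{1R}\\ e_{2R}\\ e_{3R}\end{pmatrix}+{\rm H.c.},
\quad
{\cal M}=\begin{pmatrix} w_0&w_1&w_2&w_3\\ 0&a_1&0&0\\ 0&0&a_2&0\\
0&0&0&a_3\end{pmatrix}.
\label{M}
\end{equation}
Rephasing $\psi_R$ and the $e_j$ makes all the $w_j$ real and non-negative.
Let $m_1\le m_2\le m_3\le m_4$ be the physical masses, and put $a_0=0$. Since
${\cal M}^T{\cal M}={\rm diag}(a_j^2)+ww^T$, its characteristic polynomial is
\begin{equation}
P(x)\equiv\prod_{k=1}^4(x-m_k^2)=\prod_{j=0}^3(x-a_j^2)
-\sum_{j=0}^3 w_j^2\prod_{i\ne j}(x-a_i^2).
\label{P}
\end{equation}
At $x=a_j^2$ only one term on the right survives. If no $w_j$ vanishes, the
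signs of $P$ at $0,a_1^2,a_2^2,a_3^2,+\infty$ are therefore $+,-,+,-,+$, and
there is one root in each of the four intervals. By continuity,
\begin{equation}
m_1\le a_1\le m_2\le a_2\le m_3\le a_3\le m_4
\label{inter}
\end{equation}
for all $w$. No expansion in mass ratios or mixing angles has been made.

This matrix has three further properties that we will need. First,
Eq.~(\ref{inter}) is the only constraint on the masses, and the masses
determine $w$. Setting $x=a_j^2$ in Eq.~(\ref{P}) gives
\begin{equation}
w_j^2=-\frac{\prod_{k=1}^4(a_j^2-m_k^2)}{\prod_{i\neq j}(a_j^2-a_i^2)}.
\label{w}
\end{equation}
Conversely, take any non-negative $m_k$ obeying Eq.~(\ref{inter}). The
numerator in Eq.~(\ref{w}) is zero or has the sign $(-1)^{4-j}$, and the
denominator has the sign $(-1)^{3-j}$, so the equation defines real $w_j$.
The two sides of Eq.~(\ref{P}) are then monic quartics that agree at four
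points, and so they are equal. Second, the determinant of ${\cal M}$ gives
\begin{equation}
m_1m_2m_3m_4=w_0\,a_1a_2a_3 .
\label{det}
\end{equation}

Third, the masses determine the mixing. Take the inequalities to be strict
and $m_1>0$. Let $\theta_k$ be the $\psi_L$ component of the $k$th
left-handed mass eigenstate, and $\rho_k$ the $\psi_R$ component of the
right-handed one. Deleting the first row and column of ${\cal MM}^T$ leaves
${\rm diag}(a_1^2,a_2^2,a_3^2)$. Cramer's rule for the first diagonal entry
of $(x-{\cal MM}^T)^{-1}$ thus reads
$\sum_k\theta_k^2/(x-m_k^2)=\prod_{j=1}^3(x-a_j^2)/P(x)$. The residues of
this identity and the first column of ${\cal M}$ give, respectively,
\begin{equation}
\theta_k^2=\frac{\prod_{j=1}^3(m_k^2-a_j^2)}{\prod_{l\ne k}(m_k^2-m_l^2)}
\qquad{\rm and}\qquad \rho_k=\frac{w_0\theta_k}{m_k}.
\label{theta}
\end{equation}

These properties of rank-one perturbations are classical \cite{golub,dptz}.
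It is also an old idea to repair the mass relations of unified theories with
vector-like fermions; see Refs.~\cite{bbt,smith} for examples. The closest
work that we know of is by Murgui \cite{murgui}, who uses rank-one
interlacing in a Pati-Salam model to bound the down-type quark masses by
rescaled charged lepton masses. What is new here is that quark-lepton
symmetry realises Eq.~(\ref{M}) with the $a_j$ equal to the up-type quark
masses, with no adjustable factor, and that this allows its minimal Higgs
sector to be realistic.

Let us now define the first model. The gauge group is
\begin{equation}
G_{q\ell}={\rm SU}(3)_\ell\otimes{\rm SU}(3)_q\otimes{\rm SU}(2)_L\otimes
{\rm U}(1)_X ,
\end{equation}
and each of the three generations consists of
\begin{align}
F_L&\sim(3,1,2)(-1/3), & Q_L&\sim(1,3,2)(1/3),\nonumber\\
E_R&\sim(3,1,1)(-4/3), & u_R&\sim(1,3,1)(4/3),\nonumber\\
N_R&\sim(3,1,1)(2/3), & d_R&\sim(1,3,1)(-2/3),\nonumber\\
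S_L&\sim(1,1,1)(0), & S'_L&\sim(1,1,1)(0).
\label{ferm}
\end{align}
In addition there is a single copy of each of the Dirac fermions
\begin{equation}
\psi\sim(1,1,1)(-2),\qquad \psi'\sim(1,1,1)(2).
\end{equation}
The colourless fermions are neutral or vector-like, so they introduce no
gauge anomalies. The only Higgs fields are
\begin{equation}
\phi\sim(1,1,2)(1),\qquad \chi\sim(3,1,1)(2/3),\qquad
\chi'\sim(1,3,1)(-2/3).
\label{higgs}
\end{equation}

Quark-lepton symmetry interchanges the two SU(3) gauge fields, reverses the
sign of the U(1)$_X$ field $C^\mu$, and acts on the other fields as
\begin{gather}
F_L\leftrightarrow Q_L,\qquad \chi\leftrightarrow\chi',\qquad
\phi\to\phi^c\equiv i\tau_2\phi^*,\nonumber\\
(E_R,N_R,S_L,\psi)\to(u_R,d_R,S'_L,\psi')\to-(E_R,N_R,S_L,\psi).
\end{gather}
(The minus sign compensates for $(\phi^c)^c=-\phi$.) We also impose the
familiar device of a baryon parity. Under it, $\psi'$ and the fields in the
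right-hand column of Eq.~(\ref{ferm}) are odd, and all other fields are even.
Its image under quark-lepton symmetry is its product with $(-1)^F$, so no
further symmetry is implied.

The most general Yukawa couplings and fermion mass terms are
${\cal L}_{\rm ew}+{\cal L}_{\rm non-ew}$, where
\begin{equation}
-{\cal L}_{\rm ew}=\lambda_1(\overline{Q}_Lu_R\phi^c+\overline{F}_LE_R\phi)
+\lambda_2(\overline{Q}_Ld_R\phi-\overline{F}_LN_R\phi^c)+{\rm H.c.}
\end{equation}
and
\begin{align}
-{\cal L}_{\rm non-ew}={}&h_1[\overline{(F_L)^c}F_L\chi+
\overline{(Q_L)^c}Q_L\chi']
+h_2[\overline{(E_R)^c}N_R\chi+\overline{(u_R)^c}d_R\chi']\nonumber\\
&+h_3(\overline{S}_L\chi^\dagger N_R+\overline{S'}_L\chi'^\dagger d_R)
+\tfrac12M_S[\overline{S}_L(S_L)^c+\overline{S'}_L(S'_L)^c]\nonumber\\
&+y(\overline{\psi}_L\chi^\dagger E_R+\overline{\psi'}_L\chi'^\dagger u_R)
+M_\psi(\overline{\psi}_L\psi_R+\overline{\psi'}_L\psi'_R)+{\rm H.c.}
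\label{nonew}
\end{align}
Here $\lambda_i$, $h_i$ and $M_S$ are $3\times3$ matrices, arbitrary except
that $h_1$ and $M_S$ are symmetric, and $y$ is a three-component vector. The
last line is the essential new ingredient. Note that
$\overline{F}_L\phi\,\psi_R$, which would be allowed for an ordinary
vector-like lepton, is forbidden by leptonic colour.

The Higgs potential can be written as
\begin{align}
V={}&\kappa_1(\chi^\dagger\chi+\chi'^\dagger\chi'-v^2)^2
+\kappa_2(\chi^\dagger\chi)(\chi'^\dagger\chi')
+\kappa_3(\phi^\dagger\phi-u^2)^2\nonumber\\
&+\kappa_4(\phi^\dagger\phi-u^2)(\chi^\dagger\chi+\chi'^\dagger\chi'-v^2).
\end{align}
For $\kappa_{1,2,3}>0$ and $\kappa_4^2<4\kappa_1\kappa_3$ it is non-negative.
Up to symmetry transformations it vanishes only at
\begin{equation}
\langle\chi\rangle=(v,0,0)^T,\qquad\langle\chi'\rangle=0,\qquad
\langle\phi\rangle=(0,u)^T .
\end{equation}
We take $v\gg u\simeq174$ GeV. As in Refs.~\cite{fl,flv}, $\langle\chi\rangle$
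leaves unbroken the SM group and an SU(2)$'$ subgroup of leptonic colour, with
hypercharge $Y=X+T/3$ and $T={\rm diag}(-2,1,1)$. The $T=-2$ components of
$F_L$, $E_R$ and $N_R$ are the leptons. The $T=1$ components are the charge
$\pm1/2$ liptons, which get masses of order $h_{1,2}v$ and cannot mix with
integer-charged fermions.

No smaller Higgs sector is possible. Electroweak breaking with fermion masses
needs a doublet. Breaking leptonic colour above the weak scale needs a weak
singlet in a non-trivial representation of SU(3)$_\ell$, which has at least
six real components, and the discrete symmetry then requires its coloured
partner. Equation (\ref{higgs}) attains this minimum of 16 real fields. The
two models of Ref.~\cite{fv} have 28 and 20, and the model with two doublets
and antisextets has 44.

Consider now the charged leptons. The quark mass matrices $M_u=\lambda_1u$ and
$M_d=\lambda_2u$ are arbitrary, so any quark masses and mixing angles can be
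accommodated. Choose the generation basis in which $M_u$ is diagonal. Baryon
parity prevents $\psi'$ from mixing with the leptons. Their mass matrix is
therefore exactly Eq.~(\ref{M}), with
\begin{equation}
(a_1,a_2,a_3)=(m_u,m_c,m_t),\qquad w_0=M_\psi,\qquad w_j=v\,y_j .
\end{equation}
Call the eigenstates $e$, $\mu$, $\tau$ and $\epsilon$. Equation
(\ref{inter}) becomes our main result,
\begin{equation}
m_e\le m_u\le m_\mu\le m_c\le m_\tau\le m_t\le m_\epsilon .
\label{chain}
\end{equation}
It holds at tree level for every value of the parameters, and every spectrum
that obeys it can be obtained.

The masses in Eq.~(\ref{chain}) are running masses at a scale of order $v$.
With SM evolution they are \cite{hz}
\begin{center}
\begin{tabular}{c|cccccc}
scale & $m_e$ & $m_u$ & $m_\mu$ & $m_c$ & $m_\tau$ & $m_t$\\
(GeV) & (MeV) & (MeV) & (MeV) & (MeV) & (GeV) & (GeV)\\ \hline
$10^5$ & 0.4985 & 0.86 & 105.0 & 435 & 1.784 & 123.8\\
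$10^8$ & 0.4969 & 0.69 & 104.7 & 350 & 1.779 & 102.5\\
$10^{12}$ & 0.4839 & 0.56 & 101.9 & 283 & 1.732 & 85.1
\end{tabular}
\end{center}
The closest pair is $m_e$ and $m_u$. The error on $m_u$ is about $17\%$ in
Ref.~\cite{hz}, but has since fallen to about $2\%$ with the same central
input \cite{ahs}. All five inequalities among the known masses are thus
satisfied throughout this range. Two triples of masses can be ordered in
twenty ways. The model permits one of them, and it is the one observed. The
alternation of these masses is of course not a new observation, and Dobrescu
and Fox have attributed it to successive loop orders \cite{df}. Here it
follows from the form of a tree-level mass matrix.

It is worth checking that the first model of Ref.~\cite{fv} really needs its
proviso about mixing. With three generations its charged lepton mass matrix
has the block form
\begin{equation}
\begin{pmatrix}M_u&0&M_3\\0&M_u&M_1\\M_4&M_2&M_d^T\end{pmatrix},
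\end{equation}
where the $M_i$ are large and $M_{1,3}$ are symmetric. Take
$M_1=M_2=\Lambda{\bf 1}$ and $M_3=M_4=\Lambda\Pi$, where $\Pi$ interchanges
the first and third generations. As $\Lambda\to\infty$, the light states of
both chiralities are $(b,-\Pi b,0)/\sqrt2$, with $b$ any unit vector. Their
mass matrix is $(M_u+\Pi M_u\Pi)/2$, so the lightest lepton has mass $m_c$.

Nothing of this kind can happen in our model, even if $\psi$ and $\psi'$ are
replicated $n$ times. To see this, consider the span of the $n$ fields
$\psi_R$ and the first $k$ fields $e_{jR}$. It contains a $k$-dimensional
subspace annihilated by the $n$ rows belonging to $\psi_L$. On this subspace
$|{\cal M}r|\le a_k|r|$, so $m_k\le a_k$ by the minimax principle. Each
charged lepton is thus no heavier than the corresponding quark for any $n$.
The full chain is a consequence of choosing $n=1$, the least value that avoids
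$m_e=m_u$.

The charged lepton mass matrix has only one parameter not fixed by the known
masses, which we take to be $m_\epsilon$. Since $\psi'$ does not mix, its mass
is $M_\psi$, and Eq.~(\ref{det}) becomes the sum rule
\begin{equation}
\frac{m_{\psi'}}{m_\epsilon}=\frac{m_e\,m_\mu\,m_\tau}{m_u\,m_c\,m_t}.
\label{sum}
\end{equation}
The ratio is $2.0\times10^{-3}$ at $10^5$ GeV and $3.7\times10^{-3}$ at
$10^8$ GeV. The model therefore predicts a colourless charged fermion, several
hundred times lighter than $\epsilon$, which decays to three quarks through
$\chi'$ exchange. For $m_\epsilon\gg m_t$, the first row of the table and
Eqs.~(\ref{w}) and (\ref{theta}) give
\begin{align}
v\,(y_1,y_2,y_3)&\simeq(0.0028,\ 0.014,\ 1)\,m_\epsilon,\nonumber\\
(\theta_e,\theta_\mu,\theta_\tau)&\simeq(0.0016,\ 0.24,\ 0.97)\,
m_t/m_\epsilon,\nonumber\\
(\rho_e,\rho_\mu,\rho_\tau)&\simeq(0.81,\ 0.56,\ 0.14).
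\label{num}
\end{align}
The couplings $y_j$ must be hierarchical, to about the same degree as the
third column of the quark mixing matrix. We do not explain this hierarchy.

We must next verify that $e$, $\mu$ and $\tau$ interact as they should. The
fields $\psi_R$ and $e_{jR}$ have the same SM quantum numbers, so the large
right-handed mixing does not affect the electroweak currents. The left-handed
mixing does, but only at order $m_t^2/m_\epsilon^2$.

The remaining effects at low energy are easily found. The neutral gauge
fields $W_3$, $C$ and $G_8$ couple to $I_3$, $X/2$ and $T/6$ with strengths
$g$, $g_X$ and $\sqrt3g_s$. Define $Z_\phi=gW_3-g_XC$ and
$Z_\chi=\sqrt3g_sG_8-g_XC$. Their mass terms are
$u^2Z_\phi^2/4+v^2Z_\chi^2/9$. Once the photon is separated off, they couple
to $I_3-s_W^2Q_{\rm em}$ and $T/6-\eta Q_{\rm em}/3$ respectively, where
$s_W^2=e^2/g^2$ and $\eta=e^2/g_s^2$. Eliminating them at zero momentum gives
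\begin{equation}
{\cal L}_{\rm nc}=-\frac{J^\mu J_\mu}{u^2}-\frac{K^\mu K_\mu}{4v^2},
\end{equation}
where $J$ and $K$ are the currents of $I_3-s_W^2Q_{\rm em}$ and
$\eta Q_{\rm em}-T/2$. Their charged lepton parts are, in the mass basis,
\begin{align}
J^\mu&=\sum_{k,l}\overline{\ell}_k\gamma^\mu\left[s_W^2\delta_{kl}
-\tfrac12(\delta_{kl}-\theta_k\theta_l)P_L\right]\ell_l,\nonumber\\
K^\mu&=\sum_{k,l}\overline{\ell}_k\gamma^\mu\left[(1-\eta)\delta_{kl}
-\theta_k\theta_lP_L-\rho_k\rho_lP_R\right]\ell_l .
\end{align}
All of these flavour-changing couplings are thus functions of $v$,
$m_\epsilon$ and known quantities.

As an example, consider $\mu\to3e$. Write its effective Lagrangian as
$-u^{-2}\sum g_{AB}(\overline{e}\gamma^\mu P_A\mu)
(\overline{e}\gamma_\mu P_Be)$ with $A,B=L,R$. To leading order in
$m_t^2/m_\epsilon^2$ and $u^2/v^2$,
\begin{align}
g_{LL}&=(s_W^2-\tfrac12)\theta_e\theta_\mu, &
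g_{RR}&=-\frac{u^2}{2v^2}\rho_e\rho_\mu(1-\eta-\rho_e^2),\nonumber\\
g_{LR}&=s_W^2\theta_e\theta_\mu, &
g_{RL}&=-\frac{u^2}{2v^2}\rho_e\rho_\mu(1-\eta).
\end{align}
Scalar exchange is suppressed by the light lepton masses. The branching ratio
is $2g_{LL}^2+2g_{RR}^2+g_{LR}^2+g_{RL}^2$ \cite{ko}. With Eq.~(\ref{num}),
$s_W^2=0.23$ and $\eta=0.13$, and ignoring the running of the operators, this
is
\begin{equation}
B(\mu\to3e)\simeq3\times10^{-8}\left(\frac{m_t}{m_\epsilon}\right)^4
+0.04\left(\frac{u}{v}\right)^4 .
\end{equation}
The experimental limit of $10^{-12}$ \cite{sindrum} requires $v$ to exceed
about 80 TeV. A sensitivity of $10^{-16}$ would reach about ten times further.

For the neutrinos we keep the $3\times3$ see-saw mechanism \cite{iss} that was
brought to these models in Ref.~\cite{fv}. In the basis
$[(\nu_L)^c,\nu_R,(S_L)^c]$ the mass matrix is
\begin{equation}
{\cal N}=\begin{pmatrix}0&-M_d&0\\-M_d^T&0&M^T\\0&M&M_S\end{pmatrix},
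\qquad M\equiv h_3v .
\end{equation}
The inverse of the lower right $6\times6$ block has $-M^{-1}M_S(M^T)^{-1}$ as
its $\nu_R\nu_R$ entry. To leading order in the see-saw expansion, the light
neutrinos therefore have the mass matrix
\begin{equation}
m_\nu=M_dM^{-1}M_S(M^T)^{-1}M_d^T .
\label{mnu}
\end{equation}
Let the desired matrix be $U\hat mU^T$, with $\hat m$ diagonal and positive
and $U$ unitary. Following Casas and Ibarra \cite{ci}, choose
\begin{equation}
M_S=m_S{\bf 1},\qquad M=\sqrt{m_S}\,\hat m^{-1/2}U^\dagger M_d .
\label{fit}
\end{equation}
Substitution in Eq.~(\ref{mnu}) gives $U\hat mU^T$. As $U$ is arbitrary, it
can absorb the charged lepton rotation, and any lepton mixing matrix can be
obtained.

Three fields $S_L$ are also necessary at tree level. With fewer, there is a
unit vector $r$ with $Mr=0$, and ${\cal N}$ maps $(0,r,0)$ to $(-M_dr,0,0)$.
Let $n$ be a normalised eigenstate of mass $m$, so that ${\cal N}n=mn^*$, and
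let $n_1$ be its active part. Since ${\cal N}$ is symmetric,
$|(M_dr)^Tn_1|\le m$, whereas $|M_dr|\ge m_d$. One active neutrino would then
have an overlap of at most $m/m_d$ with every light state, which is excluded.

We can now dispose of proton decay. In Ref.~\cite{fv} the same singlet couples
to $N_R$ and to $d_R$, so $\chi'$ exchange turns three quarks into a state
that mixes with the neutrino. In Eq.~(\ref{nonew}) these roles are divided
between $S_L$ and $S'_L$. All the scalars are even under baryon parity, which
is therefore unbroken. The proton is odd, so its decay products would have to
include another odd state. Apart from baryons, antibaryons and states
containing the heavy $\chi'$, the only candidates are $\psi'$ and $S'$. If
these are heavier than the proton, it is stable to all orders of perturbation
theory. (Electroweak instantons violate baryon parity, just as they violate
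baryon number in the SM.)

All of these requirements can be met together with perturbative couplings.
Take $v=10^7$ GeV, $y_3=0.05$, $h_{1,2}\sim10^{-2}$ and $m_S=10$ GeV, with
neutrino masses between about $0.01$ and $0.05$ eV. Then $m_\epsilon\simeq500$
TeV, $m_{\psi'}$ is between 1 and 2 TeV, and the liptons are near 100 TeV.
Equation (\ref{fit}) puts the singular values of $M$ between about $0.7$ TeV
and $2000$ TeV, so the entries of $h_3$ are at most about $0.2$. The
active-sterile mixing $M_dM^{-1}$ is of order $10^{-6}$.

Two other effects have only been estimated. Baryon parity allows
neutron-antineutron oscillations through the exchange of $S'$. Equation
(\ref{mnu}) implies $h_3^TM_S^{-1}h_3=M_d^Tm_\nu^{-1}M_d/v^2$, so the
six-quark operator has a coefficient of order
$h_{1,2}^2m_d^2/(m_\nu v^2m_{\chi'}^4)$. For the parameters above and
$m_{\chi'}\sim v$ this is about $10^{-40}$ GeV$^{-5}$, some ten orders of
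magnitude below the sensitivity of Ref.~\cite{sk}. The other effect is that
of loops on Eq.~(\ref{chain}). Wave-function factors rescale each mass by a
small relative amount. The potentially dangerous terms are the additive
corrections to $\lambda_1$ from $\chi$ and $\chi'$ exchange. These are of
order $h_1h_2\lambda_2/16\pi^2\sim10^{-8}$ for the same parameters, well below
the electron Yukawa coupling.

The second model needs only a short description. Replace $\psi$ and $\psi'$ by
the Dirac doublets $\Psi\sim(1,1,2)(-1)$ and $\Psi'\sim(1,1,2)(1)$, with
$\Psi\leftrightarrow\Psi'$ under quark-lepton symmetry and $\Psi'$ odd under
baryon parity. The last line of Eq.~(\ref{nonew}) becomes
\begin{equation}
y(\overline{\Psi}_R\chi^\dagger F_L+\overline{\Psi'}_R\chi'^\dagger Q_L)
+M_\psi(\overline{\Psi}_R\Psi_L+\overline{\Psi'}_R\Psi'_L)+{\rm H.c.}
\end{equation}
This time leptonic colour forbids $\overline{\Psi}_L\phi E_R$, and the charged
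lepton mass matrix is the transpose of ${\cal M}$. Equations (\ref{chain}) and
(\ref{sum}) hold unchanged, as does the argument for proton stability. The
left- and right-handed mixings $\theta_k$ and $\rho_k$ are interchanged.

The new doublets can also couple to $\phi$ and the singlets. These couplings
do not enter the charged lepton masses, and to exhibit a viable neutrino
sector we may set them to zero. For $m_\epsilon\gg m_t$ the light lepton
doublets are the three combinations orthogonal to $w$. In Eq.~(\ref{mnu}),
$M_d$ is then replaced by $RM_d$, where $R$ is the $3\times3$ block of an
orthogonal matrix that is complementary to the entry $w_0/|w|$. Hence
$|\det R|=w_0/|w|\neq0$, and the construction of Eq.~(\ref{fit}) goes through.

To summarise, discrete quark-lepton symmetry is compatible with the smallest
Higgs sector that can break it, with a stable proton and with realistic
masses. A single vector-like lepton turns the false equality of charged lepton
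and up-type quark masses into the true chain of inequalities (\ref{chain}),
whatever the mixing between generations. Because that chain was already known
from experiment, the new tests are the sum rule (\ref{sum}) and the fixed
pattern of lepton flavour violation. Our mass relations are tree-level
results. A full one-loop calculation, the collider signatures of $\psi'$ and
the cosmology of the models remain to be studied.

\end{document}
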